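# Entropy Stability of Explicit Runge–Kutta Time Discretizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether an explicit Runge–Kutta (RK) method, used without limiters or relaxation, retains the entropy bound of a nonlinear method of lines scheme under the usual CFL condition. We prove that the discontinuous Galerkin method with Kutta's third order time stepping is $L^2$ stable for all time. This holds for scalar conservation laws and symmetric systems, for every polynomial degree, dimension, smooth flux and initial datum. For general systems whose numerical states remain in a compact set, we determine, up to a borderline case, which entropies can be treated at which order. Even linear order is impossible unless the entropy is quadratic. Linear order $2k-1$ requires that the entropy be dissipated by the linear diffusion of order $2k$. Conversely, a single explicit RK method of order $2k-1$ is stable for every entropy that is strictly dissipated in this sense.

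## 1. Introduction

Many spatial discretizations of hyperbolic conservation laws lead to systems

$$\frac{d}{dt}u=G(u),\qquad D(u):=-\int\eta'(u)\cdot G(u)\ge0, \tag{1.1}$$

where $\eta$ is a convex entropy. The total entropy $S(u)=\int\eta(u)$, normalized to be nonnegative, is then nonincreasing. The discontinuous Galerkin (DG) method has this property for the square entropy [8, 7], and schemes built from entropy conservative fluxes have it for general entropies [18, 6]. In practice (1.1) is integrated by an explicit RK method with a step $\tau$ proportional to the mesh size $h$. We ask whether the result satisfies

$$S(u^n)\le(1+\varepsilon)S(u^0)\qquad\text{for all }n, \tag{1.2}$$

where $\varepsilon$ tends to zero with the CFL number and is independent of $h$ and of the final time. The solution is not assumed to be smooth.

For linear $G$ and quadratic $\eta$ the answer is well understood. Tadmor [19] proved strong stability of the three-stage third order method. Sun and Shu [17] derived an energy equality for every explicit method. They showed that a method of odd linear order $p$, with stability function $R(z)=e^z+\kappa z^{p+1}+\cdots$, is strongly stable exactly when $(-1)^{(p+1)/2}\kappa<0$. Further cases were settled in [1].

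Much less is known for nonlinear $G$. Ranocha [13] showed that many standard methods can increase the energy. Lozano [11] and Ranocha and Ketcheson [14] expanded the entropy and energy errors of one step, and [14] gives stable methods under a step restriction that may depend on $G$ and on the data. The nonlinear RKDG error estimates in [22] require a smooth solution.

The closest results are those of Wei and Shu [20, 21]; see also the account in [10, Section 1]. They prove $L^2$ stability of a second order RKDG method with $P^1$ elements for certain convex fluxes. For a class of third order methods they treat $P^1$ elements with strictly convex scalar fluxes, and $P^2$ elements for Burgers' equation. For another third order class they give a counterexample to monotonicity. For general entropies and systems, stability of high order explicit schemes has been obtained by changing the method, through relaxation [15] or limiting [10, 16].

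We leave the RK method unchanged and prove the following.

1. The RKDG method with Kutta's third order method is $L^2$ stable for all degrees, dimensions, fluxes and data (Theorem 3.4). No bound on the numerical solution is assumed.
2. The same time discretization satisfies (1.2) for general systems, whenever $\eta$ is strictly dissipated by $u_t=-u_{xxxx}$ (Theorem 3.3).
3. For every $k$ there is an explicit RK method of order $2k-1$ that satisfies (1.2) whenever $\eta$ is strictly dissipated by $u_t=-(-\partial_x^2)^ku$ (Theorem 4.1). Every strongly convex entropy has this property near any given state, on a neighborhood that does not depend on the scheme or the mesh.
4. Apart from strictness, this condition on $\eta$ is necessary. Methods of even linear order fail for every nonquadratic entropy (Theorem 2.5).

The main idea is to estimate the entropy error over the whole history instead of over one step. A third order method dissipates $\tau^4|u_{tt}|^2$, while the nonlinearity produces errors of size $\tau^4|u_t|^4$. The first quantity does not control the second at a fixed time. But a bounded state cannot move at constant velocity forever, and $\int|u_t|^4dt$ is controlled by $\int|u_{tt}|^2dt$ at each point in space. At higher order, summation by parts in time takes the place of the integration by parts in [17].

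Our estimates do not assert monotonicity in each step. In results 2 and 3 the numerical states are assumed to remain in a compact set, as in [16].

Section 2 introduces the setting and proves the necessary condition. Section 3 treats third order methods and RKDG schemes. Section 4 treats arbitrary order, and Section 5 concludes.

## 2. Entropy analysis: a framework

### 2.1. Semidiscrete schemes

Let $\Omega\subset\mathbb R^m$ be bounded, open and convex. Let $\eta$ be smooth, with positive definite Hessian, near $\overline\Omega$. We translate the states and subtract an affine function so that $0\in\Omega$, $\eta(0)=0$ and $\eta'(0)=0$. For a conservative scheme this does not change $D$.

Integrals in space are taken over a finite measure space, such as the physical domain or a set of nodes with quadrature weights. The $L^r$ norms are written $\|\cdot\|_r$. Let $V$ be a finite dimensional space of bounded $\mathbb R^m$-valued functions. For compact $K\subset\Omega$, let $V_K$ consist of the members of $V$ with values in $K$, and let $V_\Omega$ be the union of these sets. On $V_\Omega$, the entropy $S(u)$ is comparable to $\|u\|_2^2$.

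We consider maps $G:V_\Omega\to V$ with $G(0)=0$ and $D\ge0$, under one of two assumptions.

**(A)** $G$ is smooth, and for every $l\ge0$,

$$h\,\|G^{(l)}(u)[y_1,\dots,y_l]\|_r\le M_l\prod_{i=1}^l\|y_i\|_{r_i}\qquad\text{whenever }\ \frac1r=\sum_i\frac1{r_i}\le1. \tag{2.1}$$

**(B)** $G=G_0+J$ with $G_0\in C^2$. Both $hG$ and $hG_0$ are $M_1$-Lipschitz in $L^2$, and

$$h\|G(u)\|_\infty\le M_0,\qquad h\|G_0''(u)[y,y]\|_2\le M_2\|y\|_4^2,\qquad h\|J(u)\|_2^2\le M_1D(u).$$

Clearly (A) implies (B). By Hölder's inequality, (A) holds with mesh independent constants if each nodal value of $hG(u)$ is a uniformly smooth function of boundedly many neighboring values, and neighboring nodes have comparable weights. This includes finite difference schemes and the nodal DG schemes of [6], when they use smooth entropy conservative fluxes.

Assumption (B) also allows an interface viscosity $-\frac\alpha2[u]$, where $[u]$ is the jump and $\alpha\ge0$ is merely Lipschitz. This term is put into $J$, and it contributes $\frac\alpha2[\eta'(u)]\cdot[u]\ge c\,\alpha|[u]|^2$ to $D$.

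We write $\lambda=\tau/h$.

**Definition 2.1.** An RK method is *entropy stable for $(\eta,\Omega)$* if the following holds. For every compact $K\subset\Omega$, every $\varepsilon>0$ and all constants $M_l$, there is $\lambda_0>0$ such that $S(u^N)\le(1+\varepsilon)S(u^0)$ for every scheme satisfying (A), every $\lambda\le\lambda_0$, every $N$ and every numerical solution $u^0,\dots,u^N\in V_K$.

We may assume that $K$ is convex and contains $0$. Unless stated otherwise, the positive constants $c$ and $C$, and the meaning of "small $\lambda$", depend only on the method, $\eta$, $\Omega$, $K$ and the $M_l$. All auxiliary states below lie within $O(\lambda)$ of $K$, and hence in $\Omega$.

### 2.2. Dissipative entropies

For a smooth closed curve $\gamma$ in $\Omega$, of any period, put

$$Q_k(\gamma)=\oint\big(\eta'(\gamma)\big)^{(k)}\cdot\gamma^{(k)}\,d\sigma .$$

This is the rate at which $u_t=-(-\partial_\sigma^2)^ku$ dissipates the entropy of the profile $\gamma$. Such quantities also arise for higher order parabolic equations; see [9].

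**Definition 2.2.** The entropy is *$k$-dissipative* on $\Omega$ if $Q_k(\gamma)\ge0$ for all such $\gamma$. It is *strictly $k$-dissipative* if $Q_k(\gamma)\ge c\oint|\gamma^{(k)}|^2$ for some $c>0$ and all such $\gamma$.

We use the Gagliardo–Nirenberg inequality [12] for closed curves in a ball of radius $\varrho$:

$$\|\gamma^{(i)}\|_{L^{2k/i}}\le C\varrho^{1-i/k}\|\gamma^{(k)}\|_{L^2}^{i/k},\qquad1\le i\le k. \tag{2.2}$$

By scaling, $C$ does not depend on the period.

**Proposition 2.3.**

(i) Every $\eta$ is strictly $1$-dissipative. A quadratic $\eta$ is strictly $k$-dissipative for every $k$.

(ii) For each $k$, every state has a neighborhood on which $\eta$ is strictly $k$-dissipative. For $k=2$ it suffices that $\Omega$ lie in a ball of radius $\varrho$ and that $\eta''\ge\mu I$ with $\mu>3\varrho\sup_\Omega|\eta'''|$.

(iii) Let $0<a<b$. The entropy $u\log u$ is strictly $2$-dissipative on $(a,b)$ if $b/a<e^{\sqrt2\pi}\approx85$. It is not $2$-dissipative if $b/a>e^{\sqrt2\pi}$.

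(iv) For each $k\ge2$, the entropy $-\log u$ fails to be $k$-dissipative on some interval $(a,b)$ with $a>0$.

*Proof.* Part (i) is immediate.

For (ii), $(\eta'(\gamma))^{(k)}$ equals $\eta''(\gamma)\gamma^{(k)}$ plus products of $l\ge2$ derivatives of $\gamma$ of total order $k$. By (2.2), these products have $L^2$ norm at most $C\varrho^{l-1}\|\gamma^{(k)}\|_{L^2}$. For $k=2$, integration by parts gives $\oint|\gamma'|^4\le3\varrho\oint|\gamma'|^2|\gamma''|$. The Cauchy–Schwarz inequality then gives $\oint|\gamma'|^2|\gamma''|\le3\varrho\oint|\gamma''|^2$.

For (iii), in the scalar case $Q_2=\oint\big(\eta''\gamma''^2-\frac13\eta''''\gamma'^4\big)$. On each maximal arc where $\gamma'\ne0$, regard $P=|\gamma'|^{3/2}$ as a function of $u=\gamma$. It vanishes at both ends, and $\int\gamma''^2d\sigma=\frac49\int P_u^2\,du$. The arc contributes

$$\int\Big(\frac{4P_u^2}{9u}-\frac{2P^2}{3u^3}\Big)du$$

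to $Q_2$. The Euler–Lagrange equation has the solution $u\sin\big(\log(u/a)/\sqrt2\big)$. So this form is coercive on $H_0^1(a,b)$ if $b/a<e^{\sqrt2\pi}$.

If $b/a>e^{\sqrt2\pi}$, the form is negative at the first eigenfunction of a compact subinterval. Approximate this function in $H^1$ by a function $P$ that is smooth and positive inside the subinterval, and is proportional near each endpoint to the $3/4$ power of the distance. Then $|\gamma'|=P(\gamma)^{2/3}$ defines a smooth closed curve with $Q_2<0$.

For (iv), choose a smooth periodic $g\ge0$ vanishing only at $0$, with $g''(0)>0$ and $(-1)^kg^{(2k)}(0)>0$. Then $Q_k(g+\epsilon)=-(-1)^k\oint g^{(2k)}/(g+\epsilon)\to-\infty$ as $\epsilon\downarrow0$. ∎

Both logarithmic entropies are restrictions of the ideal gas entropy, up to positive factors and affine terms. The first arises at fixed velocity and pressure, and the second at fixed density and momentum.

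Numerical trajectories are not closed, so we need the following form of the condition.

**Lemma 2.4.** Let $\eta$ be strictly $k$-dissipative. Let $X\in H^k(0,N)$ stay sufficiently close to $K$, and let $e=\sum_{i=1}^{k-1}\big(|X^{(i)}(0)|^2+|X^{(i)}(N)|^2\big)$ be sufficiently small. Then, with constants independent of $N$,

$$\int_0^N\big(\eta'(X)\big)^{(k)}\cdot X^{(k)}\ge c\int_0^N\sum_{i=1}^k|X^{(i)}|^{2k/i}-Ce .$$

*Proof.* Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. For $0\le\sigma\le1$ put

$$X(N+\sigma)=X(N)+\chi(\sigma)\sum_{i=1}^{k-1}X^{(i)}(N)\frac{\sigma^i}{i!},$$

and extend $X$ to $[-1,0]$ in the same way. The added pieces lie in $\Omega$ and contribute $O(e)$. Even reflection gives a closed $H^k$ curve and doubles each integral. Now apply Definition 2.2 and (2.2), which extend to such curves by mollification. ∎

### 2.3. A necessary condition

Let the method have linear order $p\ge1$, so that $R(z)=e^z+\kappa z^{p+1}+O(z^{p+2})$ with $\kappa\ne0$.

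**Theorem 2.5 (Necessary condition).** Suppose that the method is entropy stable for $(\eta,\Omega)$.

(i) If $p=2k-1$, then $(-1)^k\kappa<0$ and $\eta$ is $k$-dissipative on $\Omega$.

(ii) If $p$ is even, then $\eta$ is quadratic on $\Omega$.

*Proof.* We claim that $\kappa\oint\eta'(\gamma)\cdot\gamma^{(p+1)}\le0$ for every closed curve in $\Omega$. Otherwise the integral is positive for some trigonometric polynomial $\gamma$. Let $V$ consist of the trigonometric polynomials of at most that degree, and take $G=\partial_x$ and $h=1$. Then (A) holds and $D=0$. Starting from $u^0=\gamma$, we have

$$u^n=e^{n\tau\partial_x}\exp\big(n\tau^{p+1}(\kappa\partial_x^{p+1}+O(\tau))\big)\gamma .$$

Translations preserve $S$ and the range of a function. Fix a small $t>0$ and let $\tau\to0$ with $N\tau^{p+1}\to t$. The iterates stay in a compact subset of $\Omega$, and $S(u^N)\to S(e^{t\kappa\partial_x^{p+1}}\gamma)>S(\gamma)$. This contradicts stability and proves the claim.

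For $p=2k-1$ the claim reads $(-1)^k\kappa\,Q_k\le0$. Small nonconstant curves have $Q_k>0$ by Proposition 2.3(ii), so (i) follows.

For even $p$, reversing the curve shows that the integral always vanishes. Take $\gamma=u_*+\epsilon g\,\xi$ with $g=\cos\sigma+\sin2\sigma$. The coefficient of $\epsilon^3$ is

$$\tfrac12\eta'''(u_*)[\xi,\xi,\xi]\oint g^2g^{(p+1)}=\tfrac\pi2(-1)^{p/2}(2^p-1)\,\eta'''(u_*)[\xi,\xi,\xi].$$

Hence $\eta'''=0$. ∎

The sign condition in (i) is that of [17]. By (ii), the classic fourth order method is not entropy stable for any nonquadratic entropy. Together with Proposition 2.3(iv), the theorem also shows that no method of order greater than one is entropy stable for all convex entropies. This resembles the barrier of Bolley and Crouzeix for positivity [4].

## 3. Applications to third order methods

Consider an explicit $s$-stage method

$$U_i=u^n+\sum_{j<i}a_{ij}g_j,\qquad g_i=\tau G(U_i),\qquad u^{n+1}=u^n+\sum_ib_ig_i,$$

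with $c_i=\sum_ja_{ij}$. We assume that it has order three and that

$$b_j>0,\qquad\sum_ib_ia_{ij}=b_j(1-c_j)\quad\text{for all }j,\qquad\kappa=b^\top A^2c-\tfrac1{24}<0. \tag{3.1}$$

The middle condition is Butcher's simplifying assumption $D(1)$ [5]. It implies $c_s=1$ and $\sum_ib_ic_i(Ac)_i=\frac18-\kappa$. Kutta's method,

$$a_{21}=\tfrac12,\qquad a_{31}=-1,\qquad a_{32}=2,\qquad b=\big(\tfrac16,\tfrac23,\tfrac16\big),$$

satisfies (3.1) with $\kappa=-\frac1{24}$.

### 3.1. The entropy equality

Fix a step and write $u=u^n$. Put $g_{s+1}=\tau G(u^{n+1})$ and $c_{s+1}=1$. Define

$$x=g_1,\qquad y_i=g_i-x,\qquad w=y_s,\qquad z_i=y_i-c_iw,\qquad\mathcal D_n=\tau\sum_{i=1}^sb_iD(U_i).$$

We write $z=(z_1,\dots,z_{s+1})$, and similarly $y$.

**Lemma 3.1.** Under (B), if $\lambda M_1$ is small, then

$$\|z\|_2\le C\Big(\lambda M_1\|w\|_2+\lambda M_2\|x\|_4^2+(\lambda M_1\mathcal D_n)^{1/2}\Big).$$

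The constant and the bound on $\lambda M_1$ depend only on the tableau.

*Proof.* For $i\le s$ we have $U_i=u+c_ix+\sum_ja_{ij}y_j$. Replace $G$ by $G_0$, use the Lipschitz bound to pass from $U_i$ to $u+c_ix$, and expand about $u$. Since all $b_j$ are positive, this gives

$$\|y_i-c_i\tau G_0'(u)x\|_2\le C\Big(\lambda M_1\|y\|_2+\lambda M_2\|x\|_4^2+(\lambda M_1\mathcal D_n)^{1/2}\Big).$$

Subtracting $c_i$ times the case $i=s$ gives the same bound for $z_i$. Next, $u^{n+1}-U_s$ is a combination of the $y_j$, so $\|z_{s+1}\|_2\le C\lambda M_1\|y\|_2$. Finally, use $\|y\|_2\le C(\|w\|_2+\|z\|_2)$ and absorb the term containing $z$. ∎

Let $X(t)$ be the piecewise cubic $C^1$ curve with $X(t_n)=u^n$ and $\dot X(t_n)=G(u^n)$. Primes on $X$ denote derivatives in $\sigma=(t-t_n)/\tau$. Since $u^{n+1}=u+x+\frac12w+\sum b_iz_i$ and $g_{s+1}=x+w+z_{s+1}$, at each point in space we have

$$X=u+\sigma x+\tfrac12\sigma^2w+O(|z|),\qquad0\le\sigma\le1. \tag{3.2}$$

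The remainder is a cubic polynomial, so (3.2) may be differentiated.

**Lemma 3.2 (Entropy equality).** We have $S(u^{n+1})-S(u^n)=-\mathcal D_n+\int\mathcal E$, where, with $\rho^2=|x|^4+|w|^2+|z|^2$,

$$\mathcal E=\int_0^1\Big(\kappa\,\big(\eta'(X)\big)''\cdot X''+\kappa_1\big(\eta'''(X)[X',X',X']\big)'\Big)d\sigma+O\big(\lambda\rho^2+\rho|z|\big). \tag{3.3}$$

Here $\kappa_1=\frac16\big(\frac14-\sum b_ic_i^3\big)$. If $\eta=\frac12|u|^2$, then $\mathcal E\le\frac\kappa2|w|^2+C|z|^2$, where $C$ depends only on the tableau.

*Proof.* The equality holds with

$$\mathcal E=\eta\Big(u+x+\sum_ib_iy_i\Big)-\eta(u)-\sum_ib_i\,\eta'\big(u+c_ix+(Ay)_i\big)\cdot(x+y_i).$$

Expand about $u$, giving $x$ weight one and each $y_i$ weight two. The terms containing $\eta'(u)$ cancel. The terms $\eta''[x,x]$ and $\eta'''[x,x,x]$ vanish because $\sum b_ic_i=\frac12$ and $\sum b_ic_i^2=\frac13$. The coefficient of $\eta''[x,y_j]$ is $b_j-b_jc_j-\sum_ib_ia_{ij}$, which is zero by (3.1). Since $|x|+|y|\le C\lambda$, the terms of weight at least five are $O(\lambda\rho^2)$.

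In the terms of weight four, replace $y_i$ by $c_iw$, at the cost $O(\rho|z|)$. The coefficients of $\eta''[w,w]$, $\eta'''[x,x,w]$ and $\eta''''[x,x,x,x]$ are then

$$\tfrac18-\sum b_ic_i(Ac)_i=\kappa,\qquad\tfrac14-\tfrac12\sum b_ic_i^3-\sum b_ic_i(Ac)_i=\kappa+3\kappa_1,\qquad\kappa_1 .$$

By (3.2), the integrand in (3.3) has the same expansion with the same error.

For the square entropy, $\mathcal E$ is exactly a quadratic form in $y$. Hence $\mathcal E=\kappa|w|^2+O(|w||z|+|z|^2)$, and Young's inequality applies. ∎

### 3.2. General entropies

**Theorem 3.3.** Let the method satisfy (3.1), let $\eta$ be strictly $2$-dissipative on $\Omega$, and let $G$ satisfy (B). If $\lambda$ is small and $u^0,\dots,u^N\in V_K$, then

$$S(u^N)+\frac12\sum_{n<N}\mathcal D_n\le(1+C\lambda^2)\,S(u^0).$$

*Proof.* Let $e_n=\int_0^1\big(\|X'\|_4^4+\|X''\|_2^2\big)d\sigma$ on step $n$. By (3.2), $\|\rho\|_2^2\le C(e_n+\|z\|_2^2)$. By Lemma 3.1, $\|z\|_2^2\le C(\lambda^2\|\rho\|_2^2+\lambda\mathcal D_n)$. It follows that the spatial integral of the error in (3.3) is at most $C\sqrt\lambda\,(e_n+\mathcal D_n)$.

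Sum (3.3) over $n$. The term with $\kappa_1$ telescopes. Apply Lemma 2.4 with $k=2$ at each point in space, and integrate. For small $\lambda$ we obtain

$$S(u^N)-S(u^0)\le-\frac34\sum_{n<N}\mathcal D_n-c\sum_{n<N}e_n+C\big(\|\tau G(u^0)\|_2^2+\|\tau G(u^N)\|_2^2\big).$$

Since $G(0)=0$, we have $\|\tau G(u)\|_2^2\le C\lambda^2S(u)$. The result follows. ∎

### 3.3. RKDG methods

For the square entropy, the assumption on the range of the solution can be removed.

Consider $u_t+\nabla\cdot\mathbf f(u)=0$ on a periodic box in any dimension. We assume that $\mathbf f$ is $C^2$ on $\mathbb R^m$ and has symmetric Jacobians, which is automatic for scalar equations. Let $V$ be the space of piecewise polynomials of any fixed degree on a conforming, shape regular simplicial mesh, and let $h$ be the smallest cell diameter. The DG operator is $G=G_0+J$, where, for each cell $T$ and test function $\psi$,

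$$\int_TG_0(u)\cdot\psi=-\int_T\big(\nabla\cdot\mathbf f(u)\big)\cdot\psi,\qquad\int_TJ(u)\cdot\psi=\int_{\partial T}\big(f_{\mathbf n}(a)-\hat f_{\mathbf n}(a,b)\big)\cdot\psi .$$

Here $a$ and $b$ are the inner and outer traces, $f_{\mathbf n}=\mathbf f\cdot\mathbf n$, and $\hat f$ is a consistent, conservative numerical flux. For $\eta=\frac12|u|^2$, the dissipation $D(u)$ is the integral over all faces of

$$\Theta(a,b)=\int_0^1\big(f_{\mathbf n}(a+\sigma(b-a))-\hat f_{\mathbf n}(a,b)\big)\cdot(b-a)\,d\sigma;$$

see [8, 7]. Define

$$\Gamma(\varrho)=\max_{|u|\le2\varrho}|\mathbf f''(u)|,\qquad\Lambda(\varrho)=|\mathbf f'(0)|+\varrho\,\Gamma(\varrho).$$

For polynomial fluxes, $\Lambda(\varrho)$ is comparable to the largest wave speed on $|u|\le\varrho$. For Burgers' equation it equals that speed.

We assume that there is a constant $C_0$ such that, for all $\varrho$ and all $|a|,|b|\le2\varrho$,

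$$\hat f_{\mathbf n}\text{ is }C_0\Lambda(\varrho)\text{-Lipschitz},\qquad\Theta\ge0,\qquad|f_{\mathbf n}(a)-\hat f_{\mathbf n}(a,b)|^2\le C_0\Lambda(\varrho)\,\Theta(a,b). \tag{3.4}$$

The usual fluxes satisfy (3.4).

- Let $\hat f$ be a scalar monotone flux, such as the Godunov or Engquist–Osher flux, and let $L\le C\Lambda(\varrho)$ be a common Lipschitz constant for $f_{\mathbf n}$ and $\hat f_{\mathbf n}$. Between $a$ and $b$, the function $\phi=\operatorname{sgn}(b-a)\big(f_{\mathbf n}-\hat f_{\mathbf n}(a,b)\big)$ is nonnegative and $L$-Lipschitz, and $\phi(a)\le L|b-a|$. Hence $\Theta\ge\phi(a)^2/(2L)$.
- For the local Lax–Friedrichs flux, scalar or not, let the viscosity $\alpha$ be the maximum of $|f_{\mathbf n}'|$ on the segment from $a$ to $b$. Then $\Theta\ge\frac\alpha4|b-a|^2$ and $|f_{\mathbf n}(a)-\hat f_{\mathbf n}|\le\alpha|b-a|$. Moreover, $\alpha$ is $C\Gamma(\varrho)$-Lipschitz.

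**Theorem 3.4.** Let the RK method satisfy (3.1) and the numerical flux satisfy (3.4). There are $\nu_0>0$ and $C$ with the following property. If $u^0\in V$, $\nu\le\nu_0$, and the time steps are nonincreasing and satisfy

$$\tau_n\,\Lambda(\|u^n\|_\infty)\le\nu h, \tag{3.5}$$

then, for every $N$,

$$\|u^N\|_2^2+\sum_{n<N}\mathcal D_n\le(1+C\nu^5)\,\|u^0\|_2^2 .$$

The constants depend only on the tableau, $C_0$, the degree, the dimension, $m$ and the shape regularity.

*Proof.* We may assume $u^0\ne0$. Put $\varrho_n=\|u^n\|_\infty$.

**Step 1: one time step.** Integrate by parts in the definition of $G_0$, and use (3.4) and the inverse inequalities on each cell. On functions with values in $|u|\le2\varrho_n$, this gives (B) with

$$M_0=C\varrho_n\Lambda(\varrho_n),\qquad M_1=C\Lambda(\varrho_n),\qquad M_2=C\Gamma(\varrho_n).$$

For small $\nu$, all states used in Lemma 3.1 lie in this ball, and so does $X$ on $[t_n,t_{n+1}]$.

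By (3.2), $|X''|^2\le C(|w|^2+|z|^2)$. Since $X'$ is a quadratic polynomial with $X'(0)=x$, we also have $|x|^4\le C\int_0^1|X'|^4d\sigma$. Lemmas 3.1 and 3.2 therefore give, in physical time,

$$\|u^{n+1}\|_2^2-\|u^n\|_2^2+\mathcal D_n+c\,\tau_n^3\int_{t_n}^{t_{n+1}}\|\ddot X\|_2^2\,dt\le C\,\frac{\tau_n^5\,\Gamma(\varrho_n)^2}{h^2}\int_{t_n}^{t_{n+1}}\|\dot X\|_4^4\,dt. \tag{3.6}$$

**Step 2: an inequality in time.** Suppose that a curve satisfies $|X|\le2\varrho$ on $[0,T]$, and put $I=\int_0^T|\dot X|^2|\ddot X|$. Integration by parts gives

$$\int_0^T|\dot X|^4\le2\varrho\big(|\dot X(0)|^3+|\dot X(T)|^3+3I\big).$$

Also $|\dot X(T)|^3\le|\dot X(0)|^3+3I$. By Young's inequality,

$$\int_0^T|\dot X|^4\le8\varrho\,|\dot X(0)|^3+144\varrho^2\int_0^T|\ddot X|^2. \tag{3.7}$$

**Step 3: summation.** Let $\theta_j=2^{-j}\tau_0$. Group the steps $n<N$ into the consecutive blocks on which $\theta_j/2<\tau_n\le\theta_j$. For a nonempty block, let $T_j$ be its final time, and let $\varrho$ be the largest $\varrho_n$ with $t_n<T_j$. This maximum is attained at a step longer than $\theta_j/2$. So (3.5) gives $\theta_j\,\varrho\,\Gamma(\varrho)\le2\nu h$.

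Apply (3.7) at each point in space, and use $\varrho\ge\varrho_0$. The right sides of (3.6) in this block sum to at most

$$C\nu^2\theta_j^3\varrho^{-2}\int_0^{T_j}\|\dot X\|_4^4\,dt\le C\nu^2\theta_j^3\Big(\varrho_0^{-1}\|G(u^0)\|_3^3+\int_0^{T_j}\|\ddot X\|_2^2\,dt\Big).$$

Step $n$ lies in $[0,T_j]$ only if $\theta_j<2\tau_n$, and these $\theta_j^3$ sum to at most $C\tau_n^3$. For small $\nu$, the terms containing $\ddot X$ are therefore absorbed by the left sides of (3.6). What remains is bounded by

$$C\nu^2\varrho_0^{-1}\|\tau_0G(u^0)\|_\infty\,\|\tau_0G(u^0)\|_2^2\le C\nu^5\|u^0\|_2^2 .$$

This proves the theorem. ∎

The hypotheses can always be met by taking $\tau_n=\min\{\tau_{n-1},\,\nu h/\Lambda(\|u^n\|_\infty)\}$. On a given mesh, the theorem and the equivalence of norms bound these steps from below. The computation therefore reaches every final time.

### 3.4. Three-stage methods

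All three-stage third order methods agree on linear autonomous problems. For nonlinear problems they separate as follows.

**Proposition 3.5.** A three-stage third order method with positive weights satisfies (3.1) if $c_3=1$. If $c_3\ne1$, it is not entropy stable even for $\eta=\frac12|u|^2$ on the disc $|u|<3$ in $\mathbb R^2$.

*Proof.* Put $r_j=\sum_ib_ia_{ij}-b_j(1-c_j)$. The order conditions give $\sum r_j=\sum r_jc_j=0$ and $c_2\ne0$. Also $r_3=-b_3(1-c_3)$. If $c_3=1$, all $r_j$ vanish, and $\kappa=-\frac1{24}$.

For the converse we adapt the nonlinear rotation used by Ranocha [13] for the Shu–Osher method. Identify $\mathbb R^2$ with $\mathbb C$. Let $f(u)=\phi(|u|)u$ be smooth, with $\phi(r)=r^q$ for $r\ge\frac12$. Its Jacobian is symmetric. Use four periodic finite volume cells and the entropy conservative flux $\hat f(a,b)=\int_0^1f(a+\sigma(b-a))\,d\sigma$ of [18]. Then (A) holds and $D=0$.

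The states $u_j=\mathrm i^j\zeta$ form an invariant subspace. For $|\zeta|\ge\frac34$, after a constant rescaling of time, the scheme on this subspace is

$$\dot\zeta=F(\zeta)=-\mathrm i|\zeta|^q\zeta .$$

One step changes $|\zeta|^2$ by $\sum(b_ib_j-b_ia_{ij}-b_ja_{ji})\,g_i\cdot g_j$. The leading term of this sum is

$$-\tau^4\Big(\sum_jr_jc_j^2\;F\cdot F''[F,F]+2\sum_jr_j(Ac)_j\;F\cdot F'F'F+\big(\tfrac{c_3}3-\tfrac14\big)|F'F|^2\Big).$$

The two sums equal $-(1-c_3)\big(\frac13-\frac{c_2}2\big)$ and $-\frac16(1-c_3)$. At $|\zeta|=1$, the three inner products equal $q$, $-(1+q)$ and $1$. By homogeneity,

$$|\zeta^{n+1}|^2=|\zeta^n|^2\Big(1-\big(\tfrac1{12}+\tfrac12q\,c_2(1-c_3)\big)\theta^4+O(\theta^5)\Big),\qquad\theta=\tau|\zeta^n|^q .$$

Choose $q$ so that the coefficient of $\theta^4$ is positive. Then $|\zeta^n|$ grows from $1$ to at least $2$, for every sufficiently small $\tau$. ∎

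## 4. Characterization at arbitrary order

### 4.1. The methods

Fix $k\ge1$ and nodes $0=\sigma_0<\dots<\sigma_{2k-1}=1$. Choose weights $\omega_{ij}$ such that $\sum_j\omega_{ij}g(\sigma_j)=g^{(i)}(0)$ for all polynomials $g$ of degree less than $2k$. Put

$$\tilde a_1=\tau G(u),\qquad\tilde a_{i+1}=\sum_{j=0}^{2k-1}\omega_{ij}\,\tau G\Big(u+\sum_{l=1}^i\frac{\sigma_j^l}{l!}\tilde a_l\Big),\qquad1\le i<2k,$$

and define $u^{n+1}=\Psi(u^n)$ by

$$\Psi(u)=u+\sum_{i=1}^{2k}\frac{\tilde a_i}{i!}+\kappa\,\tilde a_{2k},\qquad\kappa=-\frac{(-1)^k}{(2k)!}. \tag{4.1}$$

This is an explicit RK method with at most $(2k-1)^2+1$ stages. It is a variant of the approximate Taylor methods of [2], with wider difference formulas and a modified last coefficient. Its order and its linear order are both $2k-1$, as we check in Section 4.4.

**Theorem 4.1.** Let $\eta$ be strictly $k$-dissipative on $\Omega$, and let $G$ satisfy (A). If $\lambda$ is small and the solution of (4.1) satisfies $u^0,\dots,u^N\in V_K$, then

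$$S(u^N)+\tau\sum_{n<N}D(u^n)\le(1+C\lambda)\,S(u^0).$$

Together with Theorem 2.5, this gives the following characterization.

**Corollary 4.2.** Let $\eta$ be nonquadratic on $\Omega$. An explicit RK method of linear order $p$ can be entropy stable for $(\eta,\Omega)$ only if $p=2k-1$ and $\eta$ is $k$-dissipative. If $\eta$ is strictly $k$-dissipative, then (4.1) is such a method, and it has order $p$ for nonlinear problems.

### 4.2. Summation by parts

A *coefficient* is a smooth map $u\mapsto B(u)$, defined near $V_K$, whose values are multilinear maps from $V$ to bounded functions. We require that $B$ and each of its derivatives obey the Hölder bounds imposed on $hG^{(l)}$ in (2.1), with constants independent of $V$, $h$ and small $\lambda$. Maps with no linear arguments are allowed.

For example, $u$, $hG(u)$, $\eta^{(l)}(u)$ and $(\Psi(u)-u)/\lambda$ are coefficients. The class is closed under differentiation, composition, substitution into linear arguments, and integration over a bounded parameter. If $B(u)$ is a linear map of a fixed power of $V$ into itself, then $(I-\lambda B)^{-1}$ is also a coefficient for small $\lambda$. Indeed, the Neumann series converges in every $L^r$, and the derivatives of the inverse are products of the inverse with derivatives of $\lambda B$.

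Let $\delta u^n=u^{n+1}-u^n$. A *term of weight* $j_1+\dots+j_l$ is an expression

$$B(u^n)[\delta^{j_1}u^n,\dots,\delta^{j_l}u^n],\qquad j_1,\dots,j_l\ge0,$$

where $B$ is a coefficient. We continue the solution for a bounded number of steps past $N$, which moves it by $O(\lambda)$. Let $P_n$ be the polynomial of degree at most $2k$ with $P_n(j)=u^{n+j}$ for $0\le j\le2k$.

**Lemma 4.3.** Along solutions of (4.1),

$$\tau G(u^n)=P_n'(0)-\kappa\,\delta^{2k}u^n+\lambda r^n, \tag{4.2}$$

where $r^n$ is a fixed finite sum of terms of weight at least $2k$.

We prove this lemma in Section 4.4. It says more than classical accuracy, because its remainder is expressed through time differences of the solution. In this respect it is a nonlinear relative of weak stage order [3].

We also need a discrete chain rule. If $\pi$ is the polynomial of degree at most $i$ with $\pi(j)=u^{n+j}$ for $0\le j\le i$, then

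$$\delta^iB(u^n)=\int_{[0,1]^i}\big(B(\pi)\big)^{(i)}(\xi_1+\dots+\xi_i)\,d\xi . \tag{4.3}$$

By Newton's formula, $\pi^{(j)}$ is $\delta^ju^n$ plus a combination of $\delta^{j+1}u^n,\dots,\delta^iu^n$. So $\delta^iB(u^n)$ is a sum of terms of weight at least $i$, involving only differences of orders $1,\dots,i$.

Put

$$d_n=\sum_{i=1}^k\|\delta^iu^n\|_{2k/i}^{2k/i},\qquad W=\sum_{n<N}d_n,\qquad\beta=\lambda\big(S(u^0)+S(u^N)\big).$$

Since the solution is bounded, $\|\delta^ju^n\|_{2k/i}\le Cd_n^{i/(2k)}$ for $0\le i\le j\le k$. Here $i=0$ means a bound by $C$ in the maximum norm. Apply (4.3) and Hölder's inequality to $\Psi(u)-u$. This gives $\|\delta^{i+1}u^n\|_{2k/i}\le C\lambda d_n^{i/(2k)}$ for $0\le i\le k$, and in particular $d_{n+1}\le Cd_n$. Consequently, for $0\le i\le k$ and for bounded $j$ and bounded $n'-n\ge0$,

$$\|\delta^iu^{n'}\|_{2k/i}\le Cd_n^{i/(2k)},\qquad\|\delta^ju^{n'}\|_{2k/i}\le C\lambda\,d_n^{i/(2k)}\quad\text{if }j>i. \tag{4.4}$$

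Since $\Psi(0)=0$, we also have

$$\|\delta u^n\|_2\le C\lambda\|u^n\|_2,\qquad|S(u^{n+1})-S(u^n)|\le C\lambda S(u^n). \tag{4.5}$$

**Lemma 4.4 (Summation by parts).** Let $E^n$ be a scalar valued term with at least two factors. If its weight is at least $2k$, then $\big|\sum_{n<N}\int E^n\big|\le C(W+\beta)$. If its weight exceeds $2k$, the bound improves to $C(\lambda W+\beta)$.

*Proof.* Suppose first that $\sum_q\min(j_q,k)\ge2k$. Choose integers $0\le i_q\le\min(j_q,k)$ with sum $2k$. Apply the Hölder bound with exponents $2k/i_q$. By (4.4), $\|E^n\|_1\le Cd_n$. If the weight exceeds $2k$, then some $j_q>i_q$, and we gain a factor $\lambda$. Bounded forward shifts of the factors or of the coefficient do not affect these estimates.

Otherwise one index, say $j_1$, exceeds $k$. Use the identity

$$\sum_{n<N}\phi^n\,\delta\psi^n=\big[\phi\psi\big]_0^N-\sum_{n<N}\delta\phi^n\,\psi^{n+1}$$

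to move $j_1-k$ differences from that factor to the rest of the term. By the product rule and (4.3), the total weight does not decrease. In each resulting term, one factor has order $k$ and the others have total weight at least $k$. The first case now applies.

Each boundary term has at least two factors, one of which is a difference of positive order. The Hölder bound with exponents $2,2,\infty,\dots,\infty$ and (4.5) bound it by $C\beta$. ∎

### 4.3. Proof of Theorem 4.1

Multiply (4.2) by $v^n=\eta'(u^n)$, integrate in space, and sum over $n<N$. The left side becomes $-\tau\sum D(u^n)$. We treat the three contributions on the right in turn.

**Step 1: the remainder.** We have $v^n=\big(\int_0^1\eta''(\sigma u^n)\,d\sigma\big)u^n$. So $v^n\cdot r^n$ is a sum of terms covered by Lemma 4.4, and the contribution of $\lambda r^n$ is $O(\lambda W+\beta)$.

**Step 2: the derivative.** Let $g'(0)\approx\sum_{j=0}^{2k}\omega_jg(j)$ be the formula that is exact for polynomials of degree $2k$. Its error is an integral of $g^{(2k+1)}$ against a bounded kernel. Apply it to $g=\eta(P_n)$. Since $P_n^{(2k+1)}=0$,

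$$v^n\cdot P_n'(0)=\sum_j\omega_j\,\eta(u^{n+j})+\text{terms of weight at least }2k+1\text{ with at least two factors}.$$

We have $\sum\omega_j=0$ and $\sum j\omega_j=1$. By Lemma 4.4 and (4.5),

$$\sum_{n<N}\int v^n\cdot P_n'(0)=S(u^N)-S(u^0)+O(\lambda W+\beta).$$

**Step 3: the dissipation.** Summing by parts $k$ times gives

$$\sum_{n<N}\int v^n\cdot\delta^{2k}u^n=(-1)^k\sum_{n<N}\int\delta^kv^n\cdot\delta^ku^{n+k}+O(\beta).$$

Let $X(\sigma)=\sum_nu^n\mathsf B(\sigma-n+k)$, where $\mathsf B$ is the cardinal B-spline of degree $k$ supported in $[0,k+1]$. For $n<\sigma<n+1$ and $0\le i\le k$, the derivative $X^{(i)}(\sigma)$ is a convex combination of the $\delta^iu^{n'}$ with $n\le n'\le n+k-i$. By (4.4),

$$\|X^{(i)}(\sigma)-\delta^iu^n\|_{2k/i}\le C\lambda\,d_n^{i/(2k)}. \tag{4.6}$$

The interpolant $\pi$ of degree $k$ in (4.3) satisfies the same estimate on $[0,k]$. The chain rule and Hölder's inequality then give

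$$\big\|\delta^kv^n-\big(\eta'(X)\big)^{(k)}(\sigma)\big\|_2+\big\|\delta^ku^{n+k}-X^{(k)}(\sigma)\big\|_2\le C\lambda\,d_n^{1/2}.$$

Each of these four functions has $L^2$ norm at most $Cd_n^{1/2}$. By (4.6), we also have $\sum_{i=1}^k\|X^{(i)}(\sigma)\|_{2k/i}^{2k/i}\ge c\,d_n$ for small $\lambda$. Lemma 2.4, applied at each point in space, now yields

$$\sum_{n<N}\int\delta^kv^n\cdot\delta^ku^{n+k}\ge(c-C\lambda)W-C\beta .$$

Since $(-1)^k\kappa<0$, the three steps combine to give

$$S(u^N)+\tau\sum_{n<N}D(u^n)+(c-C\lambda)W\le S(u^0)+C\lambda\big(S(u^0)+S(u^N)\big).$$

For small $\lambda$ this proves the theorem. ∎

### 4.4. Proof of Lemma 4.3

Let $a_i(u)$ be $\tau^i$ times the $i$th time derivative of the exact solution of (1.1) through $u$. Each $a_i/\lambda$, $i\ge1$, is a coefficient. Put $T_i(\sigma)=u+\sum_{l=1}^ia_l\sigma^l/l!$ and $T=T_{2k}$. The chain rule gives the recursion

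$$a_{i+1}=\big(\tau G(T_i)\big)^{(i)}(0). \tag{4.7}$$

Let $\mathcal I$ be the set of finite sums of $V$-valued expressions $B(u)[a_{j_1},\dots,a_{j_l}]$, where $B$ is a coefficient, $1\le j_q\le2k$ and $\sum j_q\ge2k$. Write $y\equiv\tilde y$ if $y-\tilde y\in\lambda\mathcal I$. We use two facts.

(a) Substituting an element of $\mathcal I$ into a linear argument of a $V$-valued coefficient gives an element of $\mathcal I$. By the integral form of the mean value theorem, $y-\tilde y\in\mathcal I$ therefore implies $a_i(y)\equiv a_i(\tilde y)$ for every $i\ge1$. In particular, $\tau G(y)\equiv\tau G(\tilde y)$.

(b) For $i\le2k$ and bounded $\sigma$, every derivative of $\tau G(T_i(\sigma))$ of order at least $2k$ lies in $\lambda\mathcal I$. This holds because $T_i^{(j)}$, $j\ge1$, is a combination of the $a_l$ with $l\ge j$.

**Step 1: one step.** We show by induction that $\tilde a_i\equiv a_i$. By (a), the arguments in the definition of $\tilde a_{i+1}$ may be replaced by $T_i(\sigma_j)$. By (4.7), the resulting sum differs from $a_{i+1}$ by an integral of $(\tau G(T_i))^{(2k)}$, to which (b) applies. Thus

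$$\Psi(u)\equiv T(1)+\kappa a_{2k}. \tag{4.8}$$

For a fixed smooth equation, the elements of $\lambda\mathcal I$ are $O(\tau^{2k+1})$. The local error is therefore $\kappa a_{2k}+O(\tau^{2k+1})$, which gives the stated order.

**Step 2: derivatives along $T$.** The defect $e=T'-\tau G(T)$ satisfies $e^{(j)}(0)=0$ for $j<2k$. By (b) and Taylor's formula, $e^{(j)}(\sigma)\equiv0$ for every $j$. We claim that

$$a_i(T(\sigma))\equiv T^{(i)}(\sigma),\qquad1\le i\le2k. \tag{4.9}$$

The case $i=1$ is $e\equiv0$. In general, $T^{(i+1)}\equiv(\tau G(T))^{(i)}$. Expand the right side by the chain rule. By induction and (a), each $T^{(j)}$ with $j\le i$ may be replaced by $a_j(T)$. By (4.7), applied at the point $T(\sigma)$, the result is $a_{i+1}(T)$.

**Step 3: several steps.** We claim that

$$\Psi^j(u)\equiv T(j)+j\kappa a_{2k},\qquad0\le j\le2k. \tag{4.10}$$

Assume this for $y=\Psi^j(u)$. Then $y-T(j)\in\mathcal I$, so $a_i(y)\equiv T^{(i)}(j)$ by (a) and (4.9). Since $T^{(i)}(j)$ involves only the $a_l$ with $l\ge i$, any element of $\mathcal I$ evaluated at $y$ again belongs to $\mathcal I$. We may therefore evaluate (4.8) at $y$, and obtain

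$$\Psi(y)\equiv y+\sum_{i=1}^{2k}\frac{T^{(i)}(j)}{i!}+\kappa a_{2k}\equiv T(j+1)+(j+1)\kappa a_{2k}.$$

**Step 4: passing to differences.** Take $u=u^n$. Interpolating (4.10) gives $P_n(\sigma)\equiv T(\sigma)+\sigma\kappa a_{2k}$, coefficient by coefficient. Define

$$x_1=P_n'(0)-\kappa\,\delta^{2k}u^n,\qquad x_i=P_n^{(i)}(0),\quad2\le i\le2k .$$

Since $x_{2k}=\delta^{2k}u^n$, we have $x_i\equiv a_i$ for every $i$. With $\mathbf a=(a_i)$ and $\mathbf x=(x_i)$, this says that

$$\mathbf a-\mathbf x=\lambda\,\Phi(u;\mathbf a),$$

where $\Phi(u;\cdot)$ is a polynomial whose monomials have weight at least $2k$, the $i$th variable having weight $i$.

Both $\mathbf a$ and $\mathbf x$ are coefficients as functions of $u$. Changing one argument of each monomial at a time gives $\Phi(u;\mathbf a)-\Phi(u;\mathbf x)=B(u)(\mathbf a-\mathbf x)$ for some coefficient $B$. Hence

$$\mathbf a-\mathbf x=\lambda\,\big(I-\lambda B(u)\big)^{-1}\Phi(u;\mathbf x).$$

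Each $x_i$ is a combination of the $\delta^ju^n$ with $j\ge i$. So the right side is $\lambda$ times a sum of terms of weight at least $2k$. The first component of this identity is (4.2). ∎

## 5. Conclusions

Explicit RK methods can retain a nonlinear entropy bound for all time under the usual CFL condition, with no correction of the scheme. For the square entropy, Kutta's third order method does so for DG discretizations of every degree and for arbitrary data. For other entropies, the attainable orders are decided by the sign of the functionals $Q_k$, and every odd order is attainable near a given state.

Some cases remain undecided. These include entropies that are $k$-dissipative but not strictly so, and a classification of even order methods for the square entropy. Our counterexamples use entropy conservative operators, so they do not exclude stability of the Shu–Osher method or the classic fourth order method with particular dissipative discretizations. We have not tried to make the CFL constants explicit.
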